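\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\VR}{\mathcal V_R}
\newcommand{\bop}{\mathcal B_R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{An energy proof of the truncation error estimate for time-periodic flow past a translating body}
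\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter and Silvestre proved that a small time-periodic Navier--Stokes flow past a translating body is approximated, with an error of order $R^{-1/2}$, by flows in the bounded domains $\Omega\cap B_R$ with an artificial condition on $\partial B_R$. Their proof rests on pointwise decay estimates obtained from the time-periodic Oseen fundamental solution. We give a proof that needs no such estimates. One weighted energy inequality, applied first to the flow and then to the difference between the flow and its dilates, bounds the defect in the artificial boundary condition on every sphere. We also construct both flows, for forces that are small in a weighted $L^2$ space.
\end{abstract}

\noindent\textbf{MSC2020:} 35Q30, 76D05, 76D07, 35B10\\
\textbf{Keywords:} time-periodic Navier--Stokes flow, exterior domain, artificial boundary condition, truncation error, weighted energy estimate.

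\tableofcontents

\section{Introduction}

Let a rigid body move with constant velocity $\zeta\in\R^3\setminus\{0\}$ through a liquid of unit viscosity. Seen from the body, the liquid fills an exterior domain $\Omega$ with $C^2$ boundary $\Sigma$, where $0\notin\overline\Omega$. Put $\T=\R/\mathcal T\mathbb Z$ and $L=\partial_t-\Delta-\zeta\cdot\nabla$. A flow of period $\mathcal T$ that is at rest at infinity solves
\begin{equation}\label{NS}
Lu+u\cdot\nabla u+\nabla\pp=f,\quad \Div u=0\quad\text{in }\T\times\Omega,
\qquad u=h\quad\text{on }\T\times\Sigma .
\end{equation}

To compute such a flow, one cuts the domain off at a large sphere. The resulting error was estimated by Deuring and Kra\v cmar \cite{DK} for steady flow, by Deuring, Kra\v cmar and Ne\v casov\'a \cite{DKN} for linearized steady flow with rotation, and by Eiter and Silvestre \cite{ES} for \eqref{NS}. These works rely on the pointwise decay of $u$, $\nabla u$ and $\pp$. In \cite{ES} that decay comes from time-periodic maximal $L^p$--$L^q$ regularity \cite{ESh}, bounds for the fundamental solution \cite{EK}, representation formulas \cite{ES2} and anisotropic convolution estimates. Here we prove the error estimate \cite[Theorem~5.1]{ES} without these four tools.

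\medskip
\textbf{\emph{Formulation of the problem}}.
Let $\Omega_R=\Omega\cap B_R$, $s(x)=\frac12(|\zeta||x|+\zeta\cdot x)$ and $\rho=1+s$. The truncated problem asks for a solution $(u_R,\pp_R)$ of \eqref{NS} in $\T\times\Omega_R$ with $\bop(u_R,\pp_R)=0$ on $\T\times\partial B_R$, where
\begin{equation}\label{abc}
\bop(v,\qq)=\frac xR\cdot\Big(\nabla v-\qq\,\mathsf I-\frac12v\otimes v\Big)+\frac{\rho}{R}\,v .
\end{equation}
As in \cite[Theorem~5.1]{ES}, we assume throughout that $h\in H^1(\T;H^{1/2}(\Sigma))$ and that the flux $\Phi=\int_\Sigma h\cdot n\dd S$ does not depend on time. Of the force we assume $\rho^{1/2}|x|f\in L^2(\T\times\Omega)$.

\medskip
\textbf{\emph{Notations}}.
The torus has measure one. We write $g_0$ for the time average of $g$, and $g_\perp=g-g_0$. The norm of $L^2(\T\times D)$ is $\norm\cdot_D$, and $\norm\cdot=\norm\cdot_{\R^3}$. The norm of $L^r(D)$ is $|\cdot|_{r,D}$, and the inner product of $L^2(D)$ is $(\cdot,\cdot)_D$; in these two symbols we omit $D$ when it is clear. Our conventions for tensors are $(\nabla v)_{ij}=\partial_iv_j$ and $(\Div G)_j=\sum_i\partial_iG_{ij}$. We set $E(x)=1/(4\pi|x|)$.

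Fix any $R_0$ with $\R^3\setminus\Omega\subset B_{R_0}$, and a smooth $\chi\colon\R^3\to[0,1]$ that equals $0$ near $\R^3\setminus\Omega$ and $1$ near $\R^3\setminus B_{R_0}$. Constants $C$ depend only on $\Omega,R_0,\zeta,\mathcal T$, and constants $C_*$ are absolute. Polar coordinates give $\int_{\partial B_r}\rho^{-1}\dd S=4\pi r|\zeta|^{-1}\log(1+|\zeta|r)$, so that
\begin{equation}\label{int}
\int_\Omega|x|^{-3}\rho^{-1}\dd x<\infty .
\end{equation}

An \emph{exterior solution} is a pair $(u,\pp)$ that satisfies \eqref{NS} in the sense of distributions and traces, with $\pp\in L^2(\T\times\Omega_R)$ for all $R$ and
\[
[u]:=\norm u_{L^\infty(\T;L^3(\Omega))}+\norm{\nabla u}_{L^\infty(\T;L^2(\Omega))}+\norm u_{L^2(\T;L^\infty(\Omega))}<\infty .
\]
We attach two numbers to it:
\begin{align*}
M&=\norm{\rho^{1/2}|x|f}_\Omega+[u]+[u]^2+\norm\pp_{\Omega_{R_0}},\\
\kappa&=\min\Big\{\esssup_{\T}\big(|u|_{3,\Omega}+|\zeta|^{-1/2}|\nabla u|_{2,\Omega}\big),\ \esssup_{\T\times\Omega}|x||u|\Big\}.
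\end{align*}
The second entry of the minimum may be infinite. Its only purpose is to make the threshold in Corollary~\ref{cor} independent of $\zeta$. By $\kappa_0>0$ we denote a sufficiently small absolute constant.

\medskip
\textbf{\emph{Main results}}.
Theorem~\ref{thm:main} states that small data produce exactly one exterior velocity field with $\kappa\le\kappa_0$, that the truncated problems then have weak solutions, and that every such weak solution obeys
\begin{equation}\label{main}
\norm{\nabla u-\nabla u_R}_{\Omega_R}+\norm{u-u_R}_{\partial B_R}\le CMR^{-1/2}\qquad(R>R_0).
\end{equation}
Corollary~\ref{cor} recovers \cite[Theorem~5.1]{ES} in its original form. The pointwise estimates of \cite[Theorem~3.1]{ES} and the large-data theory of \cite[Theorem~4.4]{ES} are bypassed, not reproved.

The error is controlled by $\norm{\bop(u,\pp)}_{\partial B_R}$, and the difficulty is to bound this quantity. A function $g$ with $g,\,x\cdot\nabla g\in L^2$ has norm $O(R^{-1/2})$ on $\partial B_R$, by the one-dimensional Sobolev inequality in the variable $\log|x|$. Testing the equation with $\rho u$ puts every term of \eqref{abc} in $L^2$. The same estimate, applied to $u(t,\mu x)-u(t,x)$ with $\mu\downarrow1$, does so for their derivatives along $x\cdot\nabla$.

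This combination is our contribution, and its ingredients are older. Energy estimates with wake weights go back to Farwig \cite{F}; see also \cite{KNP}. Gaining decay from the scaling field is the idea of Klainerman's vector field method \cite{K}. That smallness in a critical norm propagates other norms is a familiar principle; see for instance \cite{BBIS}. We correct the divergence after a cut-off by a Newtonian potential, as in \cite{DKN}. The construction of $u$ follows Galdi and Kyed \cite{GK}, and that of $u_R$ is the classical one of Hopf and Prouse \cite{H,P}. The comparison of $u$ with $u_R$ is a condensed form of the one in \cite{DK,ES}.

\medskip
\textbf{\emph{Structure of the paper}}.
Section~\ref{sec:weight} contains the weighted estimate. In Section~\ref{sec:ext} we construct the exterior flow and bound $\bop(u,\pp)$. Section~\ref{sec:trunc} treats the truncated problems, and Section~\ref{sec:err} the error. Beyond standard functional analysis and Sobolev space theory, we quote three unweighted, time-independent textbook results. They are stated in Section~\ref{sec:lin} and serve only to construct $u$.

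\section{A weighted estimate in the whole space}\label{sec:weight}

For $N\in[1,\infty]$ let $W=\min\{\rho,N\}$. From $\nabla\rho=\frac12(|\zeta|x/|x|+\zeta)$ we get
\begin{equation}\label{eik}
|\nabla\rho|^2=\zeta\cdot\nabla\rho=\frac{|\zeta|s}{|x|}\ge\frac{s^2}{|x|^2},
\qquad\text{and hence}\qquad|\nabla W|^2=\zeta\cdot\nabla W .
\end{equation}
Let $\cE$ be the space of fields $V\in L^2(\T;L^6(\R^3))$ with finite norm $\norm{\nabla V}$. For $V\in\cE$ put
\[
\norm V_{X_N}^2=\norm{W^{1/2}\nabla V}^2+\norm{|\nabla W|V}^2\in[0,\infty].
\]
This increases to $\norm V_{X_\infty}^2$ as $N\to\infty$. The inequalities of Hardy and Sobolev, applied to $W^{1/2}V$, give
\begin{equation}\label{HS}
\norm{W^{1/2}|x|^{-1}V}+\norm{W^{1/2}V}_{L^2(\T;L^6(\R^3))}\le C_*\norm V_{X_N}
\end{equation}
for finite $N$, and thus also for $N=\infty$. Let $Y_N$ be the space of distributions $K$ for which
\[
\norm K_{Y_N}=\inf\big\{\norm{W^{1/2}|x|F}+\norm{W^{1/2}G}+\norm\qq:\ K=F+\Div G+\nabla\qq\big\}
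\]
is finite. We write $X=X_\infty$ and $Y=Y_\infty$.

\begin{lem}\label{lem:key}
Let $V\in\cE$ be solenoidal, and let $Q$ be a distribution on $\T\times\R^3$ such that $K=LV+\nabla Q\in Y_N$. Then $\nabla Q=\nabla P$ for a unique $P\in L^2(\T\times\R^3)$, and
\[
\norm V_{X_N}+\norm P\le C_*\norm K_{Y_N},\qquad\norm{\partial_tV}_{Y_N}\le C\norm K_{Y_N}.
\]
\end{lem}

\begin{proof}
Put $A=\norm K_{Y_N}$, and let $(k,\xi)\in\mathbb Z\times\R^3$ be the Fourier variables. By Hardy's inequality $K$ lies in the dual $\cE'$, that is, $\hat K/|\xi|\in L^2$, and $\norm K_{\cE'}\le C_*A$. So $\hat P=-i\xi\cdot\hat K/|\xi|^2$ defines $P$ with $\norm P\le C_*A$. The field $LV+\nabla P-K=\nabla(P-Q)$ has zero divergence and zero curl, and its Fourier transform is a locally integrable function. Hence it vanishes. In particular $\norm{LV}_{Y_N}\le C_*A$.

It remains to show
\begin{equation}\label{two}
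\norm V_{X_N}\le C_*A,\qquad\norm{W^{1/2}V_\perp}\le CA,
\end{equation}
because $\partial_tV=(LV)_\perp+\Div(\nabla V_\perp+\zeta\otimes V_\perp)$. By monotone convergence we may assume $N<\infty$.

Define $V_j$ by restricting $\hat V$ to $|k|\le j$, $1/j\le|\xi|\le j$. Then $V_j$ is solenoidal and lies in $L^2$ with all its derivatives. Moreover $V_j\to V$ in $\cE$ and $LV_j\to LV$ in $\cE'$. For solenoidal $Z\in L^2(\T;H^1(\R^3))$ we have
\[
\langle F+\Div G+\nabla\qq,WZ\rangle=\int_{\T\times\R^3}WF\cdot Z-G:(W\nabla Z+\nabla W\otimes Z)-\qq\,\nabla W\cdot Z .
\]
By \eqref{HS} and $W\ge1$, this gives $|\langle LV,WZ\rangle|\le C_*A\norm Z_{X_N}$. Since $\norm{\nabla(WZ)}\le\sqrt{2N}\norm Z_{X_N}$, it follows that
\begin{equation}\label{test}
|\langle LV_j,WZ\rangle|\le A_j\norm Z_{X_N},\qquad\text{where }A_j\to C_*A .
\end{equation}

First take $Z=V_j$. Periodicity, \eqref{eik} and the inequality $a^2-ab+\frac12b^2\ge\frac16(a^2+b^2)$ yield
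\[
\langle LV_j,WV_j\rangle=\int_{\T\times\R^3}W|\nabla V_j|^2+\nabla V_j:(\nabla W\otimes V_j)+\tfrac12|\nabla W|^2|V_j|^2\ \ge\ \tfrac16\norm{V_j}_{X_N}^2 .
\]
Thus $\norm{V_j}_{X_N}\le6A_j$.

Next take the field $Z$ with $Z_0=0$ and $\partial_tZ=-(V_j)_\perp$, and put $y=\norm{W^{1/2}(V_j)_\perp}$. Poincar\'e's inequality on $\T$ gives $\norm Z_{X_N}\le CA_j$ and $\norm{W^{1/2}Z}\le Cy$. Therefore, by \eqref{test},
\[
y^2=\langle\partial_tV_j,WZ\rangle
=\langle LV_j,WZ\rangle-\langle\nabla V_j,\nabla(WZ)\rangle+\langle\zeta\cdot\nabla V_j,WZ\rangle
\le CA_j^2+CA_jy .
\]
So $y\le CA_j$, and Fatou's lemma gives \eqref{two}.
\end{proof}

\section{Existence and decay in the exterior domain}\label{sec:ext}

Let $\cF=L^2(\T;L^2(\Omega)\cap L^{6/5}(\Omega))$. H\"older's inequality and \eqref{int} give
\begin{equation}\label{hold}
\norm f_\cF\le C\norm{\rho^{1/2}|x|f}_\Omega,\qquad\norm{u\cdot\nabla v}_\cF\le C[u][v].
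\end{equation}
We measure the boundary data by the trace norm
\[
\norm h_*=\inf\big\{[b]+\norm\qq_{\Omega_{R_0}}+\norm{Lb+\nabla\qq}_\cF\big\},
\]
where $b$ runs over the solenoidal fields with trace $h$, and $\qq$ over the functions that lie in $L^2(\T\times\Omega_R)$ for all $R$. This section proves the following two theorems.

\begin{thm}\label{thm:ex}
There is $\eta_0>0$, depending on $\Omega,R_0,\zeta,\mathcal T$, with the following property. If $0<\eta\le\eta_0$ and
\begin{equation}\label{small}
\norm{\rho^{1/2}|x|f}_\Omega+\norm h_*\le\eta,
\end{equation}
then there is an exterior solution with $\kappa+M\le C\eta$. Moreover, every solenoidal extension $H$ of $h$ to $\T\times\Omega_{R_0}$ satisfies
\begin{equation}\label{lift}
\norm h_*\le C\big(\norm H_{L^2(\T;H^2(\Omega_{R_0}))}+\norm{\partial_tH}_{\Omega_{R_0}}\big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:decay}
Let $(u,\pp)$ be an exterior solution with $\kappa\le\kappa_0$. There is $d\in L^2(\T)$ such that, with $\tilde\pp=\pp-d$, the map $r\mapsto(\nabla u-\tilde\pp\,\mathsf I)(\cdot,r\,\cdot)$ is continuous from $(R_0,\infty)$ to $L^2(\T\times\partial B_1)$, and
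\[
R^{1/2}\norm{\bop(u,\tilde\pp)}_{\partial B_R}\le CM\qquad(R>R_0).
\]
The left-hand side tends to zero as $R\to\infty$.
\end{thm}

\begin{rem}\label{rem:nec}
The condition on $h$ in \eqref{small} is necessary, up to a constant factor. Indeed, an exterior solution is itself an admissible pair $(b,\qq)$, so $\norm h_*\le CM$ by \eqref{hold}.
\end{rem}

\subsection{Linear theory}\label{sec:lin}

We use the following classical facts.
\begin{itemize}
\item[(A)] \emph{Steady Oseen problem} \cite[Theorem~VII.7.1]{G}. For $g\in L^{6/5}(\Omega)$ the problem $-\Delta v-\zeta\cdot\nabla v+\nabla\qq=g$, $\Div v=0$, $v|_\Sigma=0$ has a solution, linear in $g$, with
$|v|_3+|\nabla v|_{12/7}+|\nabla^2v|_{6/5}\le C|g|_{6/5}$.
By Sobolev's inequality, $|v|_6+|\nabla v|_2$ has the same bound.
\item[(B)] \emph{Stokes regularity} (\cite[Chapters~IV--V]{G}; see also \cite[Sections~III.1.5, III.2.1]{S}). Let $v\in L^6(\Omega)$ be solenoidal, with $\nabla v\in L^2(\Omega)$ and $v|_\Sigma=0$. If $-\Delta v+\nabla\qq=g\in L^2(\Omega)$ weakly, then $|\nabla^2v|_2+|\nabla\qq|_2\le C(|g|_2+|\nabla v|_2)$.
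\item[(C)] \emph{Bogovski\u\i's operator} \cite[Section~III.3]{G}. On functions with mean zero in $\Omega_{R_0}$, the divergence has a linear right inverse $\mathbb B$ that is bounded from $L^2$ to $H^1_0$ and from $H_0^1$ to $H^2_0$.
\end{itemize}
We also recall that $H^1(\T;L^2)\cap L^2(\T;H^2)$ embeds into $L^\infty(\T;H^1)\cap L^2(\T;L^\infty)$, so its norm dominates $[\,\cdot\,]$.

\begin{lem}\label{lem:lin}
There is a linear map $K\mapsto(v,\qq)=(\mathcal SK,\mathcal QK)$ on $\cF$ such that $Lv+\nabla\qq=K$, $\Div v=0$, $v|_\Sigma=0$ and
$[v]+\norm\qq_{\Omega_{R_0}}+\norm{\nabla\qq}_\Omega\le C\norm K_\cF$.
\end{lem}

\begin{proof}
Write $K=\sum_kK_ke^{i\omega kt}$ with $\omega=2\pi/\mathcal T$. For $k=0$ apply (A), and then (B) with $g=K_0+\zeta\cdot\nabla v_0$. This bounds $v_0$ in $L^3$, $\nabla\qq_0$ in $L^2$ and $\nabla v_0$ in $H^1$, hence also $v_0$ in $L^\infty$.

For $k\ne0$ consider, on the complex solenoidal fields in $H^1_0(\Omega)$, the form
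\[
\mathfrak a_k(v,\varphi)=i\omega k(v,\varphi)+(\nabla v,\nabla\varphi)-(\zeta\cdot\nabla v,\varphi).
\]
We have $\operatorname{Re}\mathfrak a_k(v,v)=|\nabla v|_2^2$ and $|\operatorname{Im}\mathfrak a_k(v,v)|\ge\omega|k||v|_2^2-|\zeta||v|_2|\nabla v|_2$. Hence $|k||v|_2^2+|\nabla v|_2^2\le C|\mathfrak a_k(v,v)|$. The Lax--Milgram lemma and (B) give a solution $(v_k,\qq_k)$ for the $k$-th mode with
\[
|k||v_k|_2+|\nabla v_k|_2+|\nabla^2v_k|_2+|\nabla\qq_k|_2\le C|K_k|_2 .
\]
Normalize all pressures to have mean zero on $\Omega_{R_0}$, and sum by Parseval's identity. Then $v_\perp$ is bounded in $H^1(\T;L^2)\cap L^2(\T;H^2)$, and the claim follows.
\end{proof}

\subsection{Solutions to the nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Choose a pair $(b,\qq)$ of size at most $2\eta$ in the definition of $\norm h_*$, and put $K(u)=f-Lb-\nabla\qq-u\cdot\nabla u$. By \eqref{hold} and Lemma~\ref{lem:lin}, the map $\Psi(u)=b+\mathcal SK(u)$ satisfies
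\[
[\Psi(u)]\le C(\eta+[u]^2),\qquad[\Psi(u)-\Psi(v)]\le C([u]+[v])[u-v].
\]
For small $\eta$ it is a contraction of the ball $[u]\le2C\eta$. Its fixed point, with $\pp=\qq+\mathcal QK(u)$, is the required solution.

For \eqref{lift} let $b_1=(1-\chi)H+\chi\Phi\nabla E$. Its divergence $\nabla\chi\cdot(\Phi\nabla E-H)$ has compact support in $\Omega_{R_0}$ and integral $\Phi-\Phi=0$. By (C), the solenoidal field $b=b_1-\mathbb B\Div b_1$ is bounded in $H^1(\T;L^2)\cap L^2(\T;H^2)$ by the right-hand side of \eqref{lift}. Outside $B_{R_0}$ we have $Lb=-\Phi\,\zeta\cdot\nabla\nabla E$, which lies in $L^2\cap L^{6/5}$. So the pair $(b,0)$ gives \eqref{lift}.
\end{proof}

\subsection{Estimates on spheres}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
\emph{Step 1: passage to the whole space.}
Let $U=\chi u\in\cE$ and
\[
F=LU+\nabla(\chi\pp)+\Div(U\otimes U).
\]
By \eqref{NS}, $F-\chi f$ is supported in $\Omega_{R_0}$ and bounded by $C(|u|+|\nabla u|+|\pp|+|u|^2+|u||\nabla u|)$. Hence $\norm{\rho^{1/2}|x|F}\le CM$. With $\phi=-E*(u\cdot\nabla\chi)$, the field $V=U-\nabla\phi$ is solenoidal and
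\begin{equation}\label{whole}
LV+\nabla(\chi\pp+L\phi)=F-\Div(U\otimes U).
\end{equation}
The density $u\cdot\nabla\chi$ has compact support in $\Omega_{R_0}$ and norm at most $CM$ in $L^\infty(\T;H^1)$. So $\nabla\phi$ is bounded by $CM$ in $L^\infty(\T;H^2(B_{R_0}))$, and $|\nabla^j\phi|\le CM|x|^{-1-j}$ for $|x|\ge R_0$ and $j\le3$. Consequently $V\in\cE$ and
\begin{equation}\label{phi1}
\norm{\nabla\phi}_X+\norm{x\cdot\nabla\nabla\phi}_X\le CM .
\end{equation}
Since $\int u\cdot\nabla\chi\dd x=-\Phi$, we have for $|x|\ge R_0$
\[
\phi(t,x)=\Phi E(x)-\big(u(t),(E(x-\cdot)-E(x))\nabla\chi\big)_{\Omega_{R_0}} .
\]
The field paired with $u(t)$ depends continuously on $x$ in $H^1_0(\Omega_{R_0})$, where its norm is at most $C|x|^{-2}$. By \eqref{NS}, the norm of $\partial_tu$ in $L^2(\T;H^{-1}(\Omega_{R_0}))$ is at most $CM$. As $\Phi$ is constant, the map $x\mapsto L\phi(\cdot,x)=(\partial_t\phi-\zeta\cdot\nabla\phi)(\cdot,x)$ is therefore continuous into $L^2(\T)$, with
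\begin{equation}\label{phi2}
\norm{L\phi(\cdot,x)}_{L^2(\T)}\le CM|x|^{-2}\qquad(|x|\ge R_0).
\end{equation}

\emph{Step 2: the weighted estimate.}
For $1\le\mu\le2$ write $g^\mu(t,x)=g(t,\mu x)$. Whichever entry of the minimum equals $\kappa$, H\"older's inequality and \eqref{HS} give
\begin{equation}\label{prod}
\norm{W^{1/2}|U^\mu||Z|}\le C_*\kappa\norm Z_{X_N}\qquad(Z\in\cE).
\end{equation}
Let $N<\infty$. Since $U\otimes U\in L^2$, the right-hand side of \eqref{whole} lies in $Y_N$. By Lemma~\ref{lem:key}, \eqref{phi1} and \eqref{prod}, the number $\norm U_{X_N}$ is finite and
\[
\norm U_{X_N}\le CM+C_*\kappa\norm U_{X_N}.
\]
For $C_*\kappa_0\le\frac12$ we absorb the last term and let $N\to\infty$. Now the right-hand side of \eqref{whole} is bounded by $CM$ in $Y$. So the lemma provides $P$ with $\nabla P=\nabla(\chi\pp+L\phi)$ and
\begin{equation}\label{first}
\norm U_X+\norm V_X+\norm P+\norm{\partial_tV}_Y\le CM .
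\end{equation}
In particular there is $d\in L^2(\T)$ such that $\tilde\pp=\pp-d$ equals $P-L\phi$ for $|x|>R_0$.

\emph{Step 3: dilation.}
Evaluating \eqref{whole} at $\mu x$ and multiplying by $\mu$, we find
\[
\mu\,\partial_tV^\mu-\mu^{-1}\Delta V^\mu-\zeta\cdot\nabla V^\mu+\nabla P^\mu=\mu F^\mu-\Div(U^\mu\otimes U^\mu).
\]
We subtract \eqref{whole} and obtain
\begin{equation}\label{diff}
\begin{aligned}
L(V^\mu-V)+\nabla(P^\mu-P)={}&(\mu F^\mu-F)-(\mu-1)\big(\partial_tV^\mu+\mu^{-1}\Div\nabla V^\mu\big)\\
&-\Div\big(U^\mu\otimes(U^\mu-U)+(U^\mu-U)\otimes U\big).
\end{aligned}
\end{equation}
The maps $g\mapsto g^\mu$ are uniformly bounded on $X$ and on $Y$, because $\rho\le\rho^\mu\le2\rho$ and $\nabla\rho$ is homogeneous of degree zero. By \eqref{first}, the second term on the right of \eqref{diff} has $Y$-norm at most $CM(\mu-1)$. So does the first, because
\[
\mu F^\mu-F=(\mu-\mu^3)F^\mu+\Div\int_1^\mu\tau^2\,x\otimes F^\tau\dd\tau .
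\]
By \eqref{phi1}, the field $(\nabla\phi)^\mu-\nabla\phi=\int_1^\mu(x\cdot\nabla\nabla\phi)^\tau\,\tau^{-1}\dd\tau$ has the same bound in $X$. Lemma~\ref{lem:key} and \eqref{prod} now give
\[
\norm{U^\mu-U}_X+\norm{P^\mu-P}\le CM(\mu-1)+C_*\kappa\norm{U^\mu-U}_X .
\]
The last term is finite by \eqref{first}, and we absorb it as before.

\emph{Step 4: restriction to spheres.}
Let $g$ be one of
\[
\nabla U,\qquad P,\qquad U\otimes U,\qquad|x|^{-1}U,\qquad s|x|^{-1}U .
\]
Steps 2 and 3, together with \eqref{eik}, \eqref{HS} and \eqref{prod}, show that $\norm g\le CM$ and $\norm{g^\mu-g}\le CM(\mu-1)$. Letting $\mu\downarrow1$, we get $\norm{x\cdot\nabla g}\le CM$. Define
\[
\gamma(\log r)=r^{3/2}g(\cdot,r\,\cdot)\in\mathcal H:=L^2(\T\times\partial B_1).
\]
The norms of $\gamma$ and $\gamma'$ in $L^2(\R;\mathcal H)$ are $\norm g$ and $\norm{\frac32g+x\cdot\nabla g}$. Hence $\gamma$ is continuous, is bounded by $CM$, and vanishes at infinity. On the other hand,
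\[
\norm{\gamma(\log R)}_{\mathcal H}=R^{1/2}\norm g_{\partial B_R}.
\]
This accounts for all terms of $\bop(u,\tilde\pp)$ except $L\phi$, and $\norm{L\phi}_{\partial B_R}\le CM/R$ by \eqref{phi2}.
\end{proof}

\section{Existence in the truncated domains}\label{sec:trunc}

In this section $R>R_0$ is fixed, $(u,\pp)$ is an exterior solution with $\kappa\le\kappa_0$, and $\beta=\bop(u,\tilde\pp)\in L^2(\T\times\partial B_R)$. We take the error $u-u_R$ as the unknown, so that one inequality gives both existence and the error bound.

\subsection{Function spaces and forms}

Let $\VR$ be the space of solenoidal fields in $H^1(\Omega_R)$ that vanish on $\Sigma$. As in \cite{ES}, put
\begin{align*}
a(v,w)&=(\nabla v,\nabla w)-(\zeta\cdot\nabla v,w)+R^{-1}(\rho v,w)_{\partial B_R},\\
c(z,v,w)&=(z\cdot\nabla v,w)-(2R)^{-1}\big((x\cdot z)v,w\big)_{\partial B_R}.
\end{align*}
For $w\in\VR$ and $v,z\in H^1(\Omega_R)$ with $\Div z=0$, integration by parts gives
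\begin{equation}\label{forms}
a(w,w)=|\nabla w|_2^2+\Big(\frac1R+\frac{|\zeta|}2\Big)|w|_{2,\partial B_R}^2=:|w|_{(R)}^2,
\qquad c(z,v,w)=-c(z,w,v).
\end{equation}
Extend $w$ by zero to $B_R$. The Hardy, Sobolev and trace inequalities, rescaled from the unit ball and its exterior, read
\begin{equation}\label{scal}
\big||x|^{-1}w\big|_2+|w|_6+|w|_{4,\partial B_R}\le C_*|w|_{(R)},\qquad|u|_{4,\partial B_R}\le C_*|\nabla u|_{2,\Omega}.
\end{equation}
Now $|c(w,w,u)|$ is bounded by each of
\begin{gather*}
|u|_3|w|_6|\nabla w|_2+|u|_{4,\partial B_R}|w|_{4,\partial B_R}|w|_{2,\partial B_R},\\
\big(\esssup|x||u|\big)\Big(\big||x|^{-1}w\big|_2|\nabla w|_2+R^{-1}|w|_{2,\partial B_R}^2\Big).
\end{gather*}
Hence, if $\kappa_0$ is small enough, we have for almost every $t$
\begin{equation}\label{coer}
|c(w,u,w)|\le C_*\kappa|w|_{(R)}^2\le\tfrac14|w|_{(R)}^2\qquad(w\in\VR).
\end{equation}

\subsection{Weak solutions}

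Fix a solenoidal $\tilde h\in H^1(\T;H^1(\Omega_R))$ with trace $h$ on $\Sigma$. Any bounded linear solenoidal extension operator provides one, and Lemma~\ref{lem:equiv} shows that the choice does not matter. Define $\cN(v)\in\VR'$ by
\[
\langle\cN(v),\varphi\rangle=a(v,\varphi)+c(v,v,\varphi)-(f-\partial_t\tilde h,\varphi).
\]
We call $v=\tilde h+\vartheta$ a \emph{weak solution} of the truncated problem if $\vartheta\in L^2(\T;\VR)\cap L^\infty(\T;L^2(\Omega_R))$ and
\begin{equation}\label{weak}
\ddt(\vartheta,\varphi)+\langle\cN(v),\varphi\rangle=0\quad(\varphi\in\VR),
\qquad\int_\T\langle\cN(v),\vartheta\rangle\dd t\le0 .
\end{equation}
The derivative is taken in the sense of distributions on $\T$. Since $c(v,v,\vartheta)=c(v,\tilde h,\vartheta)$, the integral exists, and the inequality is the energy inequality of \cite[Theorem~4.4]{ES}. The velocity fields of that theorem are thus weak solutions in this sense.

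\begin{lem}\label{lem:equiv}
A field $v$ is a weak solution if and only if $w=u-v$ lies in $L^2(\T;\VR)\cap L^\infty(\T;L^2(\Omega_R))$ and satisfies
\begin{gather}
\ddt(w,\varphi)+a(w,\varphi)+c(w,u,\varphi)+c(u-w,w,\varphi)=(\beta,\varphi)_{\partial B_R}\quad(\varphi\in\VR),\label{weq}\\
\int_\T\big(|w|_{(R)}^2+c(w,u,w)\big)\dd t\le\int_\T(\beta,w)_{\partial B_R}\dd t .\label{wen}
\end{gather}
\end{lem}

\begin{proof}
For $\varphi\in\VR$, test \eqref{NS} with $\varphi\min\{1,j(R-|x|)\}\in H_0^1(\Omega_R)$ and let $j\to\infty$. By the continuity stated in Theorem~\ref{thm:decay}, the terms that contain the gradient of the cut-off converge to $-\big(\frac xR\cdot(\nabla u-\tilde\pp\,\mathsf I),\varphi\big)_{\partial B_R}$. So $z=u-\tilde h\in L^\infty(\T;\VR)$ satisfies
\begin{equation}\label{zeq}
\ddt(z,\varphi)+\langle\cN(u),\varphi\rangle=(\beta,\varphi)_{\partial B_R}.
\end{equation}
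As $w=z-\vartheta$, the equation in \eqref{weak} is equivalent to \eqref{weq}.

Suppose these equations hold. Then $z'\in L^2(\T;\VR')$ and $\vartheta'\in L^1(\T;\VR')$. If $J$ is mollification in time with an even kernel, then
\[
\int_\T\langle\vartheta',Jz\rangle\dd t=-\int_\T(\vartheta,\partial_tJz)\dd t=-\int_\T\langle Jz',\vartheta\rangle\dd t .
\]
As the kernel shrinks, $Jz\to z$ in $\VR$ boundedly and almost everywhere, and $Jz'\to z'$ in $L^2(\T;\VR')$. Thus $\langle\vartheta',z\rangle+\langle z',\vartheta\rangle$ has integral zero. In the same way, so does $\langle z',z\rangle$. By \eqref{zeq} and the equation in \eqref{weak},
\[
\langle\cN(u)-\cN(v),w\rangle-(\beta,w)_{\partial B_R}
=\langle\cN(v),\vartheta\rangle+\langle\vartheta',z\rangle+\langle z',\vartheta\rangle-\langle z',z\rangle .
\]
By \eqref{forms}, the first term on the left equals $|w|_{(R)}^2+c(w,u,w)$. Integration over $\T$ shows that \eqref{wen} is equivalent to the inequality in \eqref{weak}.
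\end{proof}

\begin{thm}\label{thm:trunc}
The truncated problem has a weak solution.
\end{thm}

\begin{proof}
Let $\varphi_1,\varphi_2,\dots\in\VR$ be orthonormal in $L^2(\Omega_R)$ with span dense in $\VR$. On the span of the first $m$ of them, \eqref{weq} is a quadratic system of ordinary differential equations with coefficients in $L^2(\T)$. Its solutions satisfy
\begin{equation}\label{gal}
\tfrac12\ddt|w_m|_2^2+|w_m|_{(R)}^2+c(w_m,u,w_m)=(\beta,w_m)_{\partial B_R}.
\end{equation}
By \eqref{coer} and Young's inequality,
\[
\ddt|w_m|_2^2+|w_m|_{(R)}^2\le4|\zeta|^{-1}|\beta|_{2,\partial B_R}^2 .
\]
Also $|w|_{(R)}^2\ge\lambda|w|_2^2$ for some $\lambda=\lambda(R)>0$, by \eqref{scal}. Hence the solutions are global, and $|w_m(\mathcal T)|_2^2\le e^{-\lambda\mathcal T}|w_m(0)|_2^2+D$ with $D$ independent of $m$. The continuous map $w_m(0)\mapsto w_m(\mathcal T)$ therefore preserves a ball whose radius does not depend on $m$. Brouwer's theorem gives periodic solutions $w_m$ that are bounded in $L^2(\T;\VR)\cap L^\infty(\T;L^2)$. A subsequence has a weak-$*$ limit $w$ in this space.

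For each $j$, the equation bounds $(w_m,\varphi_j)$ in $W^{1,1}(\T)$, so $(w_m,\varphi_j)\to(w,\varphi_j)$ in $L^2(\T)$. Put $|v|_\bullet=|v|_{4,\Omega_R}+|v|_{3,\partial B_R}$. For every $\theta>0$ there is $k$ with
\[
|v|_\bullet\le\theta|v|_{(R)}+k\sum_{j\le k}|(v,\varphi_j)|\qquad(v\in\VR).
\]
Otherwise some weakly null sequence in $\VR$ would have $|v_k|_\bullet>\theta$, contrary to the compactness of the embedding and of the trace. It follows that $\int_\T|w_m-w|_\bullet^2\dd t\to0$.

Finally, $|c(v_1,v,v_2)|\le C(R)|v_1|_\bullet\norm v_{H^1(\Omega_R)}|v_2|_\bullet$. So the quadratic terms $c(w_m,w_m,\varphi)=-c(w_m,\varphi,w_m)$ and $c(w_m,u,w_m)$ converge in $L^1(\T)$. Thus $w$ solves \eqref{weq}. Integrating \eqref{gal} and using weak lower semicontinuity gives \eqref{wen}. By Lemma~\ref{lem:equiv}, $u-w$ is a weak solution.
\end{proof}

\section{Estimates of the truncation error}\label{sec:err}

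\begin{thm}\label{thm:main}
Let $\rho^{1/2}|x|f\in L^2(\T\times\Omega)$, and let $h\in H^1(\T;H^{1/2}(\Sigma))$ have constant flux.
\begin{itemize}
\item[(i)] Let $(u,\pp)$ be an exterior solution with $\kappa\le\kappa_0$. For every $R>R_0$ the truncated problem has a weak solution, and every weak solution $u_R$ satisfies \eqref{main}. The left-hand side of \eqref{main} is in fact $o(R^{-1/2})$ as $R\to\infty$.
\item[(ii)] At most one exterior velocity field has $\kappa\le\kappa_0$. If \eqref{small} holds with $\eta$ sufficiently small, then one exists, and $M\le C\eta$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{thm:trunc} gives a weak solution. For any weak solution $u_R$, the error $w=u-u_R$ satisfies \eqref{wen}. By \eqref{coer} and \eqref{forms},
\[
\frac34\int_\T|w|_{(R)}^2\dd t\le\norm\beta_{\partial B_R}\norm w_{\partial B_R}
\le\norm\beta_{\partial B_R}\Big(\frac2{|\zeta|}\int_\T|w|_{(R)}^2\dd t\Big)^{1/2}.
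\]
Hence
\begin{equation}\label{stab}
\norm{\nabla w}_{\Omega_R}+\norm w_{\partial B_R}\le C\norm{\bop(u,\tilde\pp)}_{\partial B_R},
\end{equation}
and Theorem~\ref{thm:decay} completes the proof of (i).

By (i), two exterior solutions with $\kappa\le\kappa_0$ are approximated by the same fields $u_R$. Their velocities thus have the same gradient, and they coincide because both lie in $L^3$. The rest of (ii) is Theorem~\ref{thm:ex}.
\end{proof}

It remains to check that this covers the setting of \cite[Theorem~5.1]{ES}. There the force satisfies, for some $\delta\in(0,1]$,
\begin{equation}\label{ESf}
|f_0|\le\varepsilon^2|x|^{-5/2}\rho^{-1},\qquad|f_\perp|\le\varepsilon^2|x|^{-3-\delta}.
\end{equation}
The strong solution in that statement is the one singled out by the inequality \cite[(3.2)]{ES}. For all exponents $p,q\in(1,\infty)$, that inequality includes
\begin{equation}\label{ESu}
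|u|\le\frac\varepsilon{|x|\rho}+\frac\varepsilon{|x|^2},\qquad
|\nabla u|\le\frac\varepsilon{(|x|\rho)^{3/2}}+\frac\varepsilon{|x|^3},\qquad
|\pp|\le\frac\varepsilon{|x|^2}+\frac\varepsilon{|x|}.
\end{equation}
We use \eqref{ESu} only to see that this solution belongs to our larger class.

\begin{cor}[{\cite[Theorem~5.1]{ES}}]\label{cor}
Let $h\in H^1(\T;H^{1/2}(\Sigma))$ have constant flux, let $f$ satisfy \eqref{ESf}, and let $(u,\pp)$ be a solution of \eqref{NS} in the class \eqref{ESu}. There are constants $C_0,C_1,C_2$, independent of $R$, such that for $\varepsilon\le1/C_0$ and $R>R_0$ every weak solution $u_R$ satisfies
\[
\norm{\nabla u-\nabla u_R}_{L^2(\T\times\Omega_R)}+\norm{u-u_R}_{L^2(\T\times\partial B_R)}\le(C_1\varepsilon+C_2\varepsilon^2)R^{-1/2}.
\]
The constant $C_0$ depends only on $\Omega$.
\end{cor}

\begin{proof}
In $\Omega$ we have $\rho\le C|x|$. So \eqref{int} gives $\norm{\rho^{1/2}|x|f}_\Omega\le C\delta^{-1/2}\varepsilon^2$ and $[u]+\norm\pp_{\Omega_{R_0}}\le C\varepsilon$. Thus $(u,\pp)$ is an exterior solution with $M\le C\varepsilon+C\delta^{-1/2}\varepsilon^2$. Moreover $\kappa\le(1+\operatorname{dist}(0,\Omega)^{-1})\varepsilon$. Apply Theorem~\ref{thm:main}(i).
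\end{proof}

\begin{rem}
The existence statement loses none of the flows in Corollary~\ref{cor}. By Remark~\ref{rem:nec} their data satisfy \eqref{small} with $\eta\le CM$. For small $\varepsilon$, Theorem~\ref{thm:ex} therefore constructs the same velocity field, whatever $p$ and $q$ are. For $p,q\ge2$, condition \eqref{small} also follows directly from \eqref{lift} and the smallness of the data assumed in \cite{ES}, provided the trace norm used there is formed with solenoidal extensions.

A proviso of this kind is needed in \cite[Theorem~3.1]{ES} as well, since that theorem bounds $\partial_tu$ in $L^p(\T;L^q)$. To see this, take $h_k=k^{-1+1/(4q)}\sin(2\pi kt/\mathcal T)\,e_1$, which has flux zero. Cutting off at distance $k^{-1/2}$ from $\Sigma$ gives an extension of norm $O(k^{-1/(4q)})$ in $W^{1,p}(\T;L^q)\cap L^p(\T;W^{2,q})$. But every solenoidal extension $u$ satisfies $(\partial_tu,\nabla\psi)_\Omega=(\partial_th_k\cdot n,\psi)_\Sigma$ for $\psi\in C_0^\infty(\R^3)$. Hence $\partial_tu$ has norm at least of order $k^{1/(4q)}$.
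\end{rem}

\begin{rem}
When sharp pointwise bounds are known, \eqref{stab} gives more. The bounds \cite[(3.2), (3.4)]{ES} imply $|\bop(u,\pp)|\le C\varepsilon\big((R\rho)^{-3/2}+R^{-2}\big)$ for $\varepsilon\le1$, and $\int_{\partial B_R}\rho^{-3}\dd S\le CR$. For such solutions the error is at most $C\varepsilon/R$. This observation is not used above.
\end{rem}

\end{document}
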